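# Least causal unfoldings of arbitrary configuration structures

Claude

*Autonomous unpublished manuscript*

**Abstract.** De Visme and Winskel proved that every family of configurations with an equivalence unfolds to a prime event structure with equivalence, and that this unfolding is universal up to equivalence of maps. We remove the axioms on the family and strengthen the conclusion. Every set of finite sets containing ∅ has a causal unfolding that embeds as a retract in every other solution of the universal problem and is characterised up to unique isomorphism. We determine exactly when the universal property holds strictly, and exactly which classes of labelled posets admit a universal event structure. The largest unfolding of an $n$-event structure has $2^{\Theta(3^{n/3})}$ events.

## 1. Introduction

### 1.1 Setting

A *(prime) event structure* is a poset of events with finite principal down-sets, together with a nonempty family of finite *consistent* sets. This family contains the singletons and is closed under subsets and down-closure. A *configuration* is a finite consistent down-set.

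We write $[X]$ for down-closure, $[p]=[\{p\}]$ and $[p)=[p]\setminus\{p\}$. We write $m\lessdot p$, and speak of a *cover*, when $m$ is maximal in $[p)$. We abbreviate $x\cup\{a\}$ to $x+a$, and $x\cup\{a,b\}$ to $x+ab$.

A *configuration structure with equivalence* (cse) is any set $\mathcal A$ of finite sets with $\emptyset\in\mathcal A$, together with an equivalence $\equiv$ on its set of events $A=\bigcup\mathcal A$. Apart from the equivalence, these are the rooted configuration structures of van Glabbeek and Plotkin [GP], restricted to finite configurations.

A *map* $f:\mathcal A\to\mathcal B$ is a partial function on events such that:

- if $a\equiv a'$, then $f(a),f(a')$ are both undefined, or both defined and equivalent;
- if $x\in\mathcal A$, then $fx\in\mathcal B$, and $f(a)\equiv f(a')$ implies $a\equiv a'$ for $a,a'\in x$.

Write $f\equiv g$ if $f$ and $g$ have the same domain and equivalent values. An *ese* is an event structure with an equivalence on its events. We regard it as a cse through its configurations.

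An *equivalence family* [dVW] satisfies two further axioms. It is closed under bounded unions. Also, each $a\in x\in\mathcal A$ has a *securing chain*: a sequence $a_1,\dots,a_k=a$ in $x$ whose initial segments all lie in $\mathcal A$. The family is *stable* if $x\cap y\in\mathcal A$ whenever $x,y,z\in\mathcal A$ and $x,y\subseteq z$.

In [dVW], families also contain infinite configurations. These are the directed unions of finite ones, so omitting them loses no information about objects or maps.

### 1.2 Previous results

Winskel [W82, W86] proved that a stable family has a coreflection into prime event structures, with unique factorisation of maps. The strongest extension of this result that I know is the following, which builds on [dVW17].

> **Theorem (de Visme–Winskel [dVW, Theorem 5.2]).** Let $\mathcal A$ be an equivalence family. Its prime extremal realisations form an ese $\mathit{er}(\mathcal A)$ with a map $\epsilon:\mathit{er}(\mathcal A)\to\mathcal A$. Every map $f:Q\to\mathcal A$ from an ese factors as $f=\epsilon h$, and $\epsilon h'\equiv f$ implies $h'\equiv h$.

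This theorem has two limitations. It needs closure under bounded unions, which excludes behaviour such as resolvable conflict. Its conclusion also determines the unfolding only up to a weak equivalence: even a one-event family has both finite and infinite solutions (see Section 6).

Related work treats different questions. Baldan, Corradini and Gadducci [BCG] relate unstable event structures to prime event structures with equivalence, still with closure under bounded unions. Rensink [R] obtains prime algebraic domains from families of posets, where the causal orders are part of the input. Baldan and Raffaetà [BR] minimise such structures up to hereditary history-preserving bisimilarity. Lechenne and Paquet [LP] give universal unfoldings of Petri nets to event structures.

### 1.3 New results

An *unfolding* of a cse $\mathcal A$ is an ese $P$ with a map $\epsilon:P\to\mathcal A$ through which every map from an ese to $\mathcal A$ factors. It is *reduced* if the identity is the only map $e:P\to P$ with $\epsilon e=\epsilon$.

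**Theorem 1 (main theorem).** Every cse $\mathcal A$ has an explicitly defined ese $U(\mathcal A)$ and a total map $\lambda:U(\mathcal A)\to\mathcal A$ with the following properties.

- **(a)** Every map $f:Q\to\mathcal A$ from an ese factors as $f=\lambda h$, and $\lambda h'\equiv f$ implies $h'\equiv h$. Thus the inclusion of ese's in *all* cse's has a right pseudo adjoint.
- **(b)** $U(\mathcal A)$ is reduced.
- **(c)** Every unfolding of $\mathcal A$ contains a copy of $U(\mathcal A)$ as a down-closed retract over $\mathcal A$. Every reduced unfolding is isomorphic to $U(\mathcal A)$ by a unique isomorphism over $\mathcal A$.
- **(d)** If $\mathcal A$ is an equivalence family, then $U(\mathcal A)\cong \mathit{er}(\mathcal A)$ over $\mathcal A$.

Parts (a) and (d) contain the de Visme–Winskel theorem. Parts (b) and (c) strengthen it even for equivalence families. A new construction is needed, because extremal realisations do not suffice for general cse's (Example 9).

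We next determine when uniqueness holds strictly. Call $x\in\mathcal A$ *reachable* if it can be built from $\emptyset$ inside $\mathcal A$ by adding one event at a time. A *punctured cube* consists of a reachable $x$ and distinct $a,b,c\notin x$ such that $x+abc\in\mathcal A$ and exactly one of the six sets strictly between $x$ and $x+abc$ is missing from $\mathcal A$.

**Theorem 2 (strictness).** For a cse $\mathcal A$ the following are equivalent.

1. Some unfolding of $\mathcal A$ has unique factorisations.
2. The factorisation $f=\lambda h$ in Theorem 1(a) is always unique.
3. $\mathcal A$ has no punctured cube.

An equivalence family satisfies these conditions if and only if it is stable.

**Theorem 3 (size).** If $\mathcal A$ has $n$ events, then $|U(\mathcal A)|\le 2^{8\cdot 3^{n/3}}$. For every $n\ge6$ there is an $n$-event equivalence family, without conflict and with just one disjunctively caused event, all of whose unfoldings have at least $2^{3^{\lfloor n/3\rfloor-2}}$ events.

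Theorem 1 is derived from Theorem 4 below, which characterises the classes of labelled posets that have a universal event structure. Section 6 shows that $\mathit{er}$ cannot be made a strict functor, although a larger right pseudo adjoint can.

Several ingredients have precedents. Encoding an event by its label and its past is standard in unfolding theory, and [dV] gives an inductive description of $\mathit{er}$. Least retracts are modelled on cores of graphs [HN]. Condition 3 of Theorem 2 is a form of the cube axiom for concurrent automata [BDK, BCG]. The main new ingredient is to keep a causal dependency exactly when it is needed in *some context*.

## 2. Universal event structures for classes of posets

Fix a set $A$. In this section posets and event structures carry a labelling $\lambda$ into $A$. Posets are finite, and are regarded as event structures in which all sets are consistent. A *prefix* is a down-set with the induced order and labels.

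A *homomorphism* is a total label-preserving function that sends configurations to configurations. It need not be injective or monotone. Between posets, it is a label-preserving function that sends down-sets to down-sets.

Distinct elements $u,v$ of a poset $R$ are *twins* if $\lambda u=\lambda v$ and $[u)=[v)$. Twins are incomparable. To *merge* them, delete $v$ and put $u$ below every element that was strictly above $v$. The result $R/uv$ is a poset. Let $\pi:R\to R/uv$ send $v$ to $u$ and fix everything else. The preimage under $\pi$ of a down-set is a down-set.

Let $K$ be a nonempty class of posets closed under isomorphisms and prefixes. An event structure *satisfies* $K$ if all its configurations, viewed as posets, lie in $K$. An event structure $P$ is *universal for* $K$ if, for every event structure $Q$,
$$Q\text{ satisfies }K\iff\text{there is a homomorphism }Q\to P .$$

**Theorem 4.** $K$ has a universal event structure if and only if:

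- **(K1)** if $R\to S$ is a homomorphism of posets and $S\in K$, then $R\in K$;
- **(K2)** $K$ is closed under merging twins.

In that case the event structure $U(K)$ defined below is universal, and its only endomorphism is the identity.

### 2.1 Necessity

Let $P$ be universal. Since $K$ is prefix-closed, it consists exactly of the posets with a homomorphism to $P$. This gives (K1).

For (K2), let $u,v$ be twins in $R\in K$, and put $X=[u)$. Take an infinite linear order $J$ with $|J|>|P|$. Build $Q$ from:

- one copy of $X$;
- an event $u_i$ for each $i\in J$;
- a fresh copy of $R\setminus(X+uv)$ for each pair $i<j$.

For each $i<j$ these give a copy $R_{ij}$ of $R$, with $u_i,u_j$ in the roles of $u,v$. Give each event the label and past it has in any copy containing it; this does not depend on the copy. Declare a set consistent when it lies in some $R_{ij}$.

Then $Q$ satisfies $K$, so there is a homomorphism $Q\to P$. It identifies some $u_i$ and $u_j$ with $i<j$. Restricting to $R_{ij}$ gives a homomorphism $g:R\to P$ with $g(u)=g(v)$, so $g=g'\pi$ for a function $g'$. For each down-set $D$ of $R/uv$, the set $g'D=g(\pi^{-1}D)$ is a configuration. Hence $g'$ is a homomorphism and $R/uv\in K$.

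### 2.2 The construction

For the rest of Section 2 assume (K1) and (K2).

Let $m\lessdot p$ in a poset $S$. Removing the single pair $(m,p)$ from the order relation leaves a poset $S-(m,p)$. Only the strict past of $p$ changes.

A *context* for $m\lessdot p$ in $S$ is a down-set $y$ of $S$ with
$$[p)\setminus\{m\}\subseteq y,\qquad m\notin y.$$
The down-sets of $S-(m,p)$ are those of $S$ together with the sets $y+p$, where $y$ is a context. Indeed, a new down-set contains $p$ but not $m$. It therefore contains nothing strictly above $p$, and removing $p$ leaves a context. The converse is immediate.

**Definition.** Suppose $[p]\in K$. A cover $m\lessdot p$ is *essential* if there is $S\in K$ having $[p]$ as a prefix such that $S-(m,p)\notin K$. Otherwise it is *redundant*.

This depends only on the isomorphism type of $([p],m)$. By definition, deleting a redundant cover from any member of $K$ gives a member of $K$.

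Define *histories* inductively. If $a\in A$, and $X$ is a finite set of histories with $Y\subseteq X$ for every $(b,Y)\in X$, then $(a,X)$ is a history. Put $\lambda(a,X)=a$, and $r<(a,X)$ iff $r\in X$. This is a strict partial order, and every history $p$ equals $(\lambda p,[p))$. In particular there are no twins among histories.

**Definition.** The events of $U(K)$ are the histories $p$ such that $[p]\in K$ and every cover in $[p]$ is essential. They are ordered and labelled as above. A finite set $Z$ of events is consistent iff $[Z]\in K$.

Since $K$ is prefix-closed, the events form a down-set of histories and $U(K)$ is an event structure. Its configurations are its finite down-sets that belong to $K$.

### 2.3 Universality

If $h:Q\to U(K)$ is a homomorphism, each configuration $x$ of $Q$ maps homomorphically to $hx\in K$. So $Q$ satisfies $K$, by (K1). The next lemma gives the converse.

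**Lemma 5.** If $Q$ satisfies $K$, there is a homomorphism $h:Q\to U(K)$. If a prefix of $U(K)$ is also a prefix of $Q$, then $h$ can be taken to be the identity on it.

*Proof.* We first define the *reduction* of a history $p=(a,X)$ with $[p]\in K$. If some cover $m\lessdot p$ is redundant, choose one, replace $p$ by $(a,X\setminus\{m\})$, and repeat. The choices are fixed once and for all. The down-closure of the new history is isomorphic to a prefix of $[p]-(m,p)$, so it lies in $K$.

The process ends at a history $\mathrm{red}(p)=(a,X')$ with $X'\subseteq X$, all of whose lower covers are essential. If $[p]\notin K$, put $\mathrm{red}(p)=p$.

Define $h$ from $Q$ to histories by well-founded recursion:
$$h(q)=\mathrm{red}\big(\lambda q,\;h[q)\big).$$
Inductively $[h(q))\subseteq h[q)$. So $h$ sends down-sets to down-sets, and the argument of $\mathrm{red}$ is indeed a history. Since $\mathrm{red}$ fixes the events of $U(K)$, induction shows that $h$ is the identity on any common prefix.

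Fix a configuration $x$ of $Q$. We transform $x$ into $hx$ one event at a time, staying inside $K$. For a down-set $y\subseteq x$, let $R_y$ be the following poset on the disjoint union $hy\sqcup(x\setminus y)$. Elements of $hy$ have their pasts as histories. An element $q\in x\setminus y$ has strict past
$$h\big([q)\cap y\big)\ \sqcup\ \big([q)\setminus y\big).$$
Thus $R_\emptyset=x\in K$ and $R_x=hx$.

Suppose $R_y\in K$, and let $q$ be minimal in $x\setminus y$. Its strict past in $R_y$ is $h[q)$. So the down-closure of the history $(\lambda q,h[q))$ is isomorphic to a prefix of $R_y$, and lies in $K$. In particular, all lower covers of $h(q)$ are essential.

Carry out at $q$, inside $R_y$, the deletions that compute $\mathrm{red}(\lambda q,h[q))$. Each deletes a redundant cover, so the resulting poset lies in $K$. In it, $q$ has strict past $[h(q))$ and all other strict pasts are unchanged. There are two cases.

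- If $h(q)\notin hy$, rename $q$ as $h(q)$.
- If $h(q)\in hy$, then $h(q)$ and $q$ are twins. Merge them, using (K2).

In both cases the result is $R_{y+q}$, which therefore lies in $K$.

By induction $hx\in K$, and every cover in $hx$ is essential. So $hx$ is a configuration of $U(K)$. ∎

### 2.4 Endomorphisms

**Lemma 6.** Every homomorphism $e:U(K)\to U(K)$ is the identity.

*Proof.* Otherwise take $p$ minimal with $p':=e(p)\ne p$, and put $X=[p)$. The set $e[p]=X+p'$ is down-closed, so $[p')\subseteq X$. The inclusion is strict, because $p$ and $p'$ are distinct histories with the same label. Hence some maximal element $m$ of $X$ lies outside $[p')$.

The cover $m\lessdot p$ is essential. Choose $S\in K$ with prefix $[p]$ such that $S-(m,p)\notin K$. Lemma 5 gives a homomorphism $g:S\to U(K)$ that is the identity on $[p]$. Put $k=eg$. Then $kS$ is a configuration of $U(K)$, so $kS\in K$.

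Let $y$ be a context for $m\lessdot p$ in $S$. The set $ky$ is down-closed. Since $k$ fixes $X$ pointwise,
$$[p')\subseteq X\setminus\{m\}\subseteq ky .$$
So $k(y+p)=ky+p'$ is down-closed. Thus $k$ is also a homomorphism $S-(m,p)\to kS$. By (K1), $S-(m,p)\in K$, a contradiction. ∎

This completes the proof of Theorem 4.

**Remark.** Theorem 4 also applies to behaviour that depends on the order of events, such as asymmetric conflict. Let $L$ be a nonempty prefix-closed language of repetition-free words. Let $K$ consist of the posets for which every linear extension gives a word of $L$ when only the first occurrence of each label is kept.

Then (K1) holds, because a homomorphism sends a linear extension, after repeated elements are deleted, to an initial segment of a linear extension. For (K2), insert $v$ immediately after $u$ in a linear extension of $R/uv$.

## 3. Proof of Theorem 1

Let $\mathcal A$ be a cse. Following [dVW], a *realisation* is a poset labelled in $A$ such that $\lambda D\in\mathcal A$ for every down-set $D$. Let $K_{\mathcal A}$ be the class of finite realisations. It contains the empty poset, is prefix-closed and satisfies (K1). It satisfies (K2) because a down-set $D$ of $R/uv$ has the same labels as $\pi^{-1}D$.

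Define $U(\mathcal A)=U(K_{\mathcal A})$, with $p\equiv p'$ iff $\lambda p\equiv\lambda p'$. Then $\lambda:U(\mathcal A)\to\mathcal A$ is a total map.

### Part (a)

Let $f:Q\to\mathcal A$ have domain $V$. Let $Q_V$ be the event structure obtained by restricting order and consistency to $V$, labelled by $f$. Its configurations are exactly the sets $x\cap V$ with $x$ a configuration of $Q$. Hence $Q_V$ satisfies $K_{\mathcal A}$.

The maps $h:Q\to U(\mathcal A)$ with $\lambda h=f$ are exactly the homomorphisms $Q_V\to U(\mathcal A)$. Indeed, the conditions involving $\equiv$ are inherited from $f$, because the equivalence on $U(\mathcal A)$ is pulled back along $\lambda$. So $h$ exists by Lemma 5.

If $\lambda h'\equiv f$, then $h'$ has domain $V$ and $\lambda h'(q)\equiv\lambda h(q)$ for all $q\in V$. This says that $h'\equiv h$.

### Part (b)

A map $e$ with $\lambda e=\lambda$ is a homomorphism, so Lemma 6 applies.

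### Part (c)

Let $(P,\epsilon)$ be an unfolding. There are maps $s:U(\mathcal A)\to P$ and $r:P\to U(\mathcal A)$ with $\epsilon s=\lambda$ and $\lambda r=\epsilon$. By (b), $rs=\mathrm{id}$.

So $s$ is total and injective, and it preserves and reflects both configurations and $\equiv$. Its image is a union of configurations, hence down-closed. Order and consistency are determined by configurations, so $s$ is an isomorphism onto the restriction of $P$ to this image.

If $P$ is reduced, then also $sr=\mathrm{id}$. The isomorphism is unique by (b).

### Part (d)

Call a context $y$ for $m\lessdot p$ in a realisation $S$ *good* if $\lambda y+\lambda p\in\mathcal A$, and *bad* otherwise. By Section 2.2:

> $(*)$ The cover $m\lessdot p$ is essential iff it has a bad context in some realisation with prefix $[p]$.

The least context is $y_0=[p)\setminus\{m\}$. For every context $y$, the sets $y$, $y+m$ and $y+mp$ are down-sets of $S$, so their label sets lie in $\mathcal A$.

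**Lemma 7.** Let $\mathcal A$ be an equivalence family and $p$ an element of a realisation. All lower covers of $p$ are essential iff no down-set $X\subsetneq[p)$ has $\lambda(X+p)\in\mathcal A$.

*Proof.* If there is no such $X$, the least context of each lower cover is bad. Conversely, given such an $X$, choose $m\lessdot p$ outside $X$. Every context $y$ for this cover, in any realisation $S$, contains $X$. So $\lambda y+\lambda p=\lambda y\cup\lambda(X+p)$ is a union of members of $\mathcal A$ bounded by $\lambda S$. Hence $y$ is good, and the cover is redundant. ∎

We recall the description of $\mathit{er}$.

**Fact 8** ([dVW], Lemma 4.6, Corollary 4.4 and Section 5). A realisation of an equivalence family is extremal iff it has no twins and there are no element $p$ and down-set $X\subsetneq[p)$ with $\lambda(X+p)\in\mathcal A$. The ese $\mathit{er}(\mathcal A)$ is as follows.

- Its events are the isomorphism classes of extremal realisations with a top element, ordered by the prefix relation.
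- The map $\epsilon$ takes the label of the top, and $\equiv$ is pulled back along $\epsilon$.
- A finite set $Z$ is consistent iff $\epsilon[Z]\in\mathcal A$.

On a finite poset without twins, the recursion $c(r)=(\lambda r,c[r))$ is injective, by induction on height. It is therefore an isomorphism onto a down-set of histories. It is invariant under isomorphism and fixes down-sets of histories. So histories correspond bijectively to isomorphism classes of twin-free posets with a top, and $\le$ corresponds to the prefix relation.

By Lemma 7 and Fact 8, this identifies the events, order, labels and equivalence of $U(\mathcal A)$ with those of $\mathit{er}(\mathcal A)$.

Finally, $[Z]\in K_{\mathcal A}$ implies $\lambda[Z]\in\mathcal A$. Conversely, suppose $\lambda[Z]\in\mathcal A$. For each down-set $D\subseteq[Z]$, the set $\lambda D=\bigcup_{p\in D}\lambda[p]$ is a bounded union, so it lies in $\mathcal A$. Thus consistency agrees too. ∎

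**Example 9 (resolvable conflict).** Let $\mathcal A$ consist of all subsets of $\{a,b,c\}$ except $\{b,c\}$. Thus $b$ and $c$ conflict until $a$ occurs.

A bad context must have $\lambda y+\lambda p=\{b,c\}$, which forces $\lambda p\in\{b,c\}$ and $\lambda m=a$. Hence the only possible events of $U(\mathcal A)$ are
$$a_0=(a,\emptyset),\quad b_0=(b,\emptyset),\quad c_0=(c,\emptyset),\quad b_1=(b,\{a_0\}),\quad c_1=(c,\{a_0\}).$$
All five occur. For instance, $\{c_0\}$ is a bad context for $a_0\lessdot b_1$ in the realisation $\{a_0,b_1,c_0\}$. A set is inconsistent iff it contains both $b_0$ and $c_0$.

The realisation $[b_1]$ is not extremal, since $\{b\}\in\mathcal A$. Yet by Theorem 1(c) it occurs in every unfolding.

## 4. Proof of Theorem 2

Condition 2 implies condition 1. An unfolding with unique factorisations is reduced, so the converse follows from Theorem 1(c).

Any labelled event structure satisfying $K_{\mathcal A}$ becomes an ese over $\mathcal A$ when we pull back $\equiv$. By the proof of Theorem 1(a), condition 2 is therefore equivalent to:

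> (Uniq) Every labelled event structure has at most one homomorphism to $U(\mathcal A)$.

### (Uniq) excludes punctured cubes

Suppose there is a punctured cube. Name its events so that the missing set is $x+ac$ or $x+b$. Let $w$ be an enumeration of $x$ witnessing reachability. Consider these four linear orders on $x+abc$, labelled by the identity:

- if $x+ac$ is missing: $wabc,\ wbac,\ wbca,\ wcba$;
- if $x+b$ is missing: $wabc,\ wacb,\ wcab,\ wcba$.

All four are realisations, and consecutive ones differ by an adjacent transposition. The down-sets of the intersection of two consecutive orders are the initial segments of either order. So the intersection is a realisation. Its homomorphism to $U(\mathcal A)$ is a homomorphism from both linear orders. By (Uniq), all four orders have the same homomorphism $h$, which is injective because it preserves labels.

The configurations contained in $h(x+abc)$ are closed under union and intersection. So both
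$$h(x+a)\cup h(x+c)\qquad\text{and}\qquad h(x+ab)\cap h(x+bc)$$
are configurations. Their label sets $x+ac$ and $x+b$ thus lie in $\mathcal A$, a contradiction.

### Absence of punctured cubes implies (Uniq)

Assume that $\mathcal A$ has no punctured cube.

**Lemma 10.** Let $y$ and $y+e$ be contexts for $m\lessdot p$ in a realisation. If $y$ is good, so is $y+e$. The converse holds if $\lambda e\ne\lambda m$.

*Proof.* Put $x=\lambda y$, $a=\lambda p$, $b=\lambda m$ and $c=\lambda e$. The set $x$ is reachable along a linear extension of $y$. The sets
$$x,\quad x+b,\quad x+ab,\quad x+c,\quad x+bc,\quad x+abc$$
are label sets of down-sets, so they lie in $\mathcal A$. We must compare $x+a$ with $x+ac$.

If $a,b,c$ are distinct and outside $x$, then both or neither lie in $\mathcal A$, as otherwise the cube would be punctured. The remaining cases are as follows.

- If $c\in x$ or $c=a$, the two sets are equal.
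- If $a\in x$, $b\in x$ or $a=b$, both are in the displayed list.
- If $b=c$, then $x+ac=x+abc\in\mathcal A$, which is all that is claimed. ∎

Every context is obtained from the least context $y_0$ by adding one element at a time, passing only through contexts. So Lemma 10 and $(*)$ give:

> $(**)$ If $m\lessdot p$ is essential, then $y_0=[p)\setminus\{m\}$ is bad.

**Lemma 11.** Let $x$ be a configuration of $U(\mathcal A)$ on which $\lambda$ is injective. Suppose $x+p$ and $x+p'$ are configurations and $\lambda p=\lambda p'$. Then $p=p'$. (We allow $p$ or $p'$ to lie in $x$.)

*Proof.* Both $[p)$ and $[p')$ are contained in $x$. If $p\ne p'$, they differ, so by symmetry assume $[p)\not\subseteq[p')$. Choose $m\lessdot p$ outside $[p')$, and put
$$y=\big([p)\setminus\{m\}\big)\cup[p').$$
This is a context for $m\lessdot p$ in the realisation $x+p$. It is good, because $y+p'$ is a down-set of $x+p'$.

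No element of $y$ has label $\lambda m$, by injectivity on $x$. Applying the converse part of Lemma 10 repeatedly shows that $y_0$ is good. This contradicts $(**)$. ∎

It follows by induction on size that $\lambda$ is injective on every configuration of $U(\mathcal A)$. Write a nonempty configuration as $x+p'$, with $p'$ maximal and $p'\notin x$. If some $p\in x$ had the same label as $p'$, Lemma 11 would give $p=p'$.

Now let $h,h':Q\to U(\mathcal A)$ be homomorphisms that agree on $[q)$. Lemma 11 with $x=h[q)$ gives $h(q)=h'(q)$. Well-founded induction proves (Uniq).

### Equivalence families

A stable family has no punctured cube, since the missing set would be a bounded union or intersection of two members.

Conversely, suppose an equivalence family has no punctured cube, and let $x,y\subseteq z$ be members. Let $R_x$ be a disjoint union of securing chains in $x$, one for each of its events. Define $R_y$ likewise. By closure under bounded unions, $R=R_x\sqcup R_y$ is a realisation.

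Take a homomorphism $h:R\to U(\mathcal A)$. We have just seen that $\lambda$ is injective on $hR$. Hence $x\cap y=\lambda(hR_x\cap hR_y)\in\mathcal A$. ∎

De Visme and Winskel show by an example that pullbacks of ese's need not exist [dVW, Appendix B]. Theorem 2 gives the exact criterion.

**Corollary 12.** Suppose a cospan of ese's has pullback (respectively, pseudo pullback) $\mathcal D$ among equivalence families. It has one among ese's if and only if $\mathcal D$ is stable in the sense of Section 1.1.

*Proof.* Cones from an ese $Q$ correspond naturally and bijectively to maps $Q\to\mathcal D$. So a universal cone among ese's is the same as an unfolding of $\mathcal D$ with unique factorisations. ∎

## 5. Proof of Theorem 3

### Upper bound

**Lemma 13.** Let $p\in U(\mathcal A)$. The label $\lambda p$ does not occur in $[p)$. For each $m\lessdot p$, the label $\lambda m$ occurs only once in $[p)$.

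*Proof.* There is nothing to prove if $[p)$ is empty. Let $m\lessdot p$, and let $y$ be a bad context for it, given by $(*)$.

If $\lambda p$ occurs in $[p)\subseteq y+m$, then $\lambda y+\lambda p$ equals $\lambda y$ or $\lambda(y+m)$. If $\lambda m$ occurs in $[p)\setminus\{m\}\subseteq y$, then $\lambda y+\lambda p=\lambda(y+mp)$. Each of these sets lies in $\mathcal A$, contradicting badness. ∎

Call a history *thin* if it and all histories below it satisfy the conclusion of Lemma 13. Fix a label $a$ and an $n$-element set $B\not\ni a$. Let $t(n)$ be the number of thin histories with top label $a$ and all other labels in $B$. Then $t(0)=1$.

Such a history is determined by its lower covers. If there are $k$ of them, their labels form a $k$-element subset $C\subseteq B$, and all labels strictly below them lie in $B\setminus C$. So for $n\ge1$,
$$t(n)\le 1+\sum_{k=1}^n\binom nk t(n-k)^k\le 2^n\max_{1\le k\le n}t(n-k)^k .$$

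Put $c_n=\sum_{j=1}^n j\,3^{-j/3}$. Since $k\le3^{k/3}$ for every positive integer $k$, induction gives
$$\log_2t(n)\le n+\max_k k\,c_{n-k}\,3^{(n-k)/3}\le n+c_{n-1}3^{n/3}=c_n3^{n/3}.$$
As $3^{-1/3}<0.7$, we have $c_n<0.7/0.3^2<8$.

For $n\ge1$ we have $|U(\mathcal A)|\le n\,t(n-1)\le 2^{\,n+c_{n-1}3^{n/3}}\le 2^{8\cdot3^{n/3}}$. For $n=0$ the unfolding is empty.

### Lower bound

Let $d=\lfloor n/3\rfloor-1\ge1$. Take events $a,b,c$, disjoint three-element layers $L_1,\dots,L_d$, and at most two unconstrained events to bring the total to $n$. Put $L_0=\{c\}$. Let $\mathcal A$ consist of the sets $x$ such that:

- if $c\in x$, then $a\in x$ or $b\in x$;
- if $x$ meets $L_{i+1}$, then $L_i\subseteq x$.

With equality as its equivalence, this is an equivalence family closed under all unions. Only $c$ is disjunctively caused.

Start with the two histories $(c,\{(a,\emptyset)\})$ and $(c,\{(b,\emptyset)\})$. For $e\in L_{i+1}$, choose independently, for each $l\in L_i$, an already constructed history $p_l$ with top label $l$. Form
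$$p=\Big(e,\ \bigcup_{l\in L_i}[p_l]\Big).$$

Every principal down-set of $[p]$ has its label set in $\mathcal A$, so $[p]$ is a realisation. The lower covers of $p$ are exactly the $p_l$, and $p_l$ is the only element of $[p]$ labelled $l$. So the least context of each of these covers is bad. By induction, $p\in U(\mathcal A)$.

Different choices give different histories. Each event of $L_1$ receives two histories, and the number is cubed at each further layer. So each event of $L_d$ has at least $2^{3^{d-1}}$ histories in $U(\mathcal A)$. By Theorem 1(c), the bound holds for every unfolding. ∎

In this example the equivalence is equality, so a factorisation up to $\equiv$ is an exact factorisation. The lower bound therefore holds for every right pseudo adjoint to the inclusion of ese's.

## 6. Functoriality

In [dVW], $\mathit{er}$ is obtained only as a pseudo functor. This is unavoidable for the least unfolding, but not for the pseudo adjunction.

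**Proposition 14.**

1. No action on maps makes $\mathit{er}$ a functor with $\epsilon$ natural, even up to $\equiv$.
2. The inclusion of ese's in cse's has a right pseudo adjoint $H$ that is a strict functor with a strictly natural counit.

*Proof.* (1) On events $a,b,d$ with the identity equivalence, let $\mathcal B$ be the family in which $d$ requires both $a$ and $b$. Let $\mathcal C$ be the family in which $d$ requires $a$ or $b$. The identity on events is a map $f:\mathcal B\to\mathcal C$. It commutes with the automorphisms $\sigma_{\mathcal B},\sigma_{\mathcal C}$ that exchange $a$ and $b$.

The ese $\mathit{er}(\mathcal B)$ has one event $d_*$ over $d$, and $\mathit{er}(\mathcal C)$ has two, $d_a$ and $d_b$. Naturality and preservation of configurations force $\mathit{er}(\sigma_{\mathcal B})$ to fix $d_*$, and $\mathit{er}(\sigma_{\mathcal C})$ to exchange $d_a$ and $d_b$. Functoriality would make $\mathit{er}(f)(d_*)\in\{d_a,d_b\}$ a fixed point of $\mathit{er}(\sigma_{\mathcal C})$, which is impossible.

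(2) We use all histories, in the spirit of [R]. Define $H(\mathcal A)$ as we defined $U(\mathcal A)$, but without requiring covers to be essential. It contains $U(\mathcal A)$ as a down-closed substructure, so it satisfies Theorem 1(a). (For a one-event family it contains chains of every finite length.)

For $f:\mathcal A\to\mathcal B$, define recursively
$$Hf(a,X)=\big(f(a),\,(Hf)X\big),$$
undefined when $f(a)$ is undefined. Here $(Hf)X$ is the direct image. By induction, $Hf$ sends down-sets of histories to down-sets of histories, $H$ preserves identities and composition, and $\lambda\circ Hf=f\circ\lambda$.

Let $x$ be a configuration of $H(\mathcal A)$ and $D$ a down-set of $(Hf)x$. Let $y$ be the down-closure of $\{p\in x:Hf(p)\in D\}$. Since $Hf$ is monotone where defined, $(Hf)y=D$. So $\lambda D=f(\lambda y)\in\mathcal B$, and $(Hf)x$ is a configuration.

The conditions on $\equiv$ are inherited from $f$, and $f\equiv g$ implies $Hf\equiv Hg$. ∎
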